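\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{conj}[dfn]{Conjecture}

\def\ex{\mathrm{ex}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}

\begin{document}

\title{A hypergraph bipartite Tur\'an problem beyond the exponent $r-2/s$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K^{(r)}_{s,t}$ be the $r$-uniform hypergraph obtained from $K_{s,t}$ by replacing the vertices in the part of size $t$ with disjoint sets of size $r-1$.
In 2004, Mubayi and Verstra\"ete conjectured that $\ex(n,K^{(3)}_{s,t})=\Theta_{s,t}(n^{3-2/s})$ for all $t\ge s\ge 2$.
Xu, Zhang and Ge later predicted the exponent $r-2/s$ in every uniformity $r$.
The case $r=3$, $s=2$ is true, and Brada\v{c}, Gishboliner, Janzer and Sudakov refuted the general prediction for even $r$.

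We show that the conjecture of Mubayi and Verstra\"ete already fails for $s=3$, and that the exponent $r-2/s$ fails in every odd uniformity. More precisely,
\[
\ex(n,K^{(r)}_{s,t})=\Omega_{r,s}\left(n^{r-\frac2s+\frac{1}{4000s^3}}\right)
\]
holds for large $t$ if $r=3$ and $s\ge3$ is odd, and also if $r$ and $s$ are odd and at least $5$.
The construction places cylinders over Behrend's spheres inside random generalized arithmetic progressions.
\end{abstract}

\section{Introduction}
The {\it Tur\'an number} $\ex(n,H)$ of an $r$-uniform hypergraph $H$ is the largest number of edges that an $r$-uniform hypergraph on $n$ vertices can have while being {\it $H$-free}, that is, containing no copy of $H$.
When $H$ is $r$-partite, this number is smaller than $n^r$ by a power of $n$, and the basic question is to find that power.

We study this question for a family introduced by Mubayi and Verstra\"ete \cite{MV}.
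Take pairwise disjoint sets $S,E_1,\dots,E_t$ with $|S|=s$ and $|E_i|=r-1$.
The hypergraph $K^{(r)}_{s,t}$ has the $st$ edges $E_i\cup\{v\}$, where $i\in[t]$ and $v\in S$.
The case $s=t=2$ is closely tied to a problem of Erd\H{o}s \cite{E77} on disjoint pairs of edges with equal unions.
F\"uredi \cite{Fu84} found the order of magnitude in that problem, and Huang, Ma and Yang \cite{HMY} recently gave the exact answer for $r\ge4$ and large $n$.

For general $s$, Mubayi and Verstra\"ete proved that $\ex(n,K^{(3)}_{s,t})=\Omega(n^{3-2/s})$ when $t>(s-1)!$, and they expected this bound to be sharp.

\begin{conj}[Mubayi and Verstra\"ete \cite{MV}]\label{conj:MV}
For all $t\ge s\ge2$, we have $\ex(n,K^{(3)}_{s,t})=\Theta_{s,t}(n^{3-2/s})$.
\end{conj}

They confirmed the case $s=2$; see \cite{EJM,BGJS} for the dependence on $t$.
Xu, Zhang and Ge \cite[Conjecture 5.1]{XZG} then proposed that $\ex(n,K^{(r)}_{s,t})=\Theta_{r,s,t}(n^{r-2/s})$ for every uniformity $r$.
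Brada\v{c}, Gishboliner, Janzer and Sudakov \cite{BGJS} disproved this for even $r$ by showing that
\[
\ex(n,K^{(r)}_{s,t})=\Theta_{r,s,t}\left(n^{r-\frac1{s-1}}\right)\quad\mbox{for even $r\ge4$ and $t>(s-1)!$.}
\]
Their construction splits the $r$ vertex classes into pairs, and it has no counterpart for odd $r$.
Indeed, they improved the upper bound by a power of $n$ for $r=3$, and Ma and Yang \cite{MY} proved that
\begin{equation}\label{equ:MY}
\ex(n,K^{(r)}_{s,t})=O_{r,s,t}\left(n^{r-\frac1{s-1}-\frac1{6(s+2)^2}}\right)\quad\mbox{for all odd $r\ge3$ and all $s\ge3$.}
\end{equation}
Ma and Yang asked for the true exponent in odd uniformity, and they recorded Conjecture~\ref{conj:MV} as unresolved for every $s\ge3$.

The exponent $r-2/s$ is the natural candidate, because it marks the density at which an average $s$-set in a triple system begins to have many pairs in its common link.
Our main result shows that this threshold can be crossed.

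\begin{thm}\label{thm:main}
Let $r,s\ge3$ be odd integers with $r=3$ or $s\ge5$, and let $\varepsilon=\frac1{4000s^3}$.
There is an integer $t_0=t_0(s)$ such that for all $t\ge t_0$,
\[
\ex(n,K^{(r)}_{s,t})=\Omega_{r,s}\left(n^{r-\frac2s+\varepsilon}\right).
\]
\end{thm}

Thus Conjecture~\ref{conj:MV} is false for every odd $s\ge3$, including the first case $s=3$, where it predicted the order $n^{7/3}$.
Together with \cite{BGJS}, the theorem also shows that the conjecture of Xu, Zhang and Ge is false in every uniformity $r\ge3$.
By \eqref{equ:MY}, in the range of Theorem~\ref{thm:main} the Tur\'an number is separated by a power of $n$ from both $n^{r-2/s}$ and $n^{r-1/(s-1)}$.
We do not determine the exact exponent, and we have not optimized $\varepsilon$.

The proof uses neither norm graphs nor random polynomials.
Its geometric input is Behrend's observation \cite{Be} that a sphere contains many lattice points but no three collinear ones.
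Behrend's construction was applied in a different way to complete $r$-partite hypergraphs by Mubayi \cite{Mu}.
Our use of auxiliary colourings of pairs follows the construction for even $r$ in \cite{BGJS}, and the description in terms of roots comes from \cite{MY}.

\medskip

Section~\ref{sec:prelim} collects some elementary tools and explains the idea of the construction.
In Section~\ref{sec:main} we define the hypergraph and derive Theorem~\ref{thm:main} from four lemmas, which are proved in Section~\ref{sec:lemmas}.
Section~\ref{sec:remarks} discusses the limits of the method.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and tools}
We write $[a]=\{1,\dots,a\}$ and $[-a,a]=\{-a,\dots,a\}$, and $\|\cdot\|$ is the Euclidean norm.
For subsets $A,B$ of an abelian group, $A\pm B=\{a\pm b:a\in A,\ b\in B\}$.
Linear independence of integer vectors is meant over $\mathbb Q$.
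All implicit constants depend only on $r$ and $s$.

The box $[a]^m$ is partitioned by the spheres $\|u\|^2=j$ with $j\in[ma^2]$.
A line meets a sphere in at most two points, so
\begin{equation}\label{equ:sphere}
\mbox{if $u_1,u_2,u_3$ are distinct and have equal norms, then $u_2-u_1$, $u_3-u_1$ are linearly independent.}
\end{equation}
We need three more standard facts.
The second is Ruzsa's covering argument \cite{Ru}, and the third is the disjointness lemma of Erd\H{o}s and Tetali \cite{ET}.

\begin{lem}\label{lem:hom}
Let $N$ be a prime and let $\varphi:\Z^d\to\Z_N$ be a uniformly random homomorphism.
If $v_1,\dots,v_\ell\in[-a,a]^d$ are linearly independent and $\ell!\,a^\ell<N$, then $\varphi(v_1),\dots,\varphi(v_\ell)$ are independent and uniform in $\Z_N$.
\end{lem}
\begin{proof}
The matrix with rows $v_i$ has a non-zero $\ell\times\ell$ minor, whose absolute value is less than $N$. So the vectors remain linearly independent modulo $N$.
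\end{proof}

\begin{lem}\label{lem:pack}
Let $\emptyset\ne C\subseteq\Z_N$, and let $A\subseteq \Z_N$ be a maximal set such that the translates $a+C$, $a\in A$, are pairwise disjoint.
Then $A+C-C=\Z_N$ and $N/|C-C|\le|A|\le N/|C|$.
\end{lem}
\begin{proof}
By maximality, every translate $c+C$ meets some $a+C$ with $a\in A$, and then $c\in a+C-C$. This gives the lower bound on $|A|$, and disjointness gives the upper bound.
\end{proof}

\begin{lem}\label{lem:ET}
Consider a finite family of events whose probabilities have sum at most $\mu$.
The probability that some $k$ mutually independent events of the family all occur is at most $\mu^k$.
\end{lem}
\begin{proof}
Take a union bound over the mutually independent $k$-tuples. Each contributes a different term in the expansion of the $k$-th power of the sum of the probabilities.
\end{proof}

\subsection{Proof sketch}\label{subsec:sketch}
Let $r=3$, and consider a tripartite triple system with parts $X,Y,Z$ of size $N$ and edge density $d$.
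An average $s$-set in one part has about $N^2d^s$ pairs in its common link.
If $d$ is much larger than $N^{-2/s}$, these pairs are numerous, and in a $K^{(3)}_{s,t}$-free hypergraph they must be covered by boundedly many vertices.
As in \cite{MY}, call these vertices the {\it roots} of the $s$-set.
We arrange that $s$-sets in $X$ have their roots in $Y$, that $s$-sets in $Y$ have their roots in $X$, and that most $s$-sets in $Z$ also have their roots in $X$.

Identify $Y$ and $Z$ with $\Z_N$.
Up to a final random thinning, the neighbourhood of a pair $(x,y)$ is a set $F_x(y)\subseteq \Z_N$ with the following two features.
\begin{itemize}
\item[(I).] It is a union of long arithmetic progressions with difference $y$. So once $y$ is a root of an $s$-set in $X$, many vertices $z$ come with it. This lowers the expected number of roots at a given density, and it is the source of the gain.
\item[(II).] These progressions lie in random translates of a generalized arithmetic progression, and for fixed $x$ the same translates serve a large class of vertices $y$. This gives a similar saving for $s$-sets in $Y$ and in $Z$.
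\end{itemize}

The two features work against each other.
By (I), there are $s$-sets in $Z$ that lie on a progression with difference $y$ and are contained in $F_x(y)$ for many $x$.
If such a set were also contained in $F_x(y')$ for the other vertices $y'$ in the class of $y$, its common link would have a large matching.
To prevent this, we let $F_x(y)$ occupy only a {\it cylinder} in each translate, whose axis has direction $y$ and whose cross-section is a sphere.
Three collinear points on such a cylinder must lie on a line parallel to the axis.
This leaves a short list of candidates for $y$, and the thinning removes all but boundedly many of them.

The parity of $s$ enters when no translate contains three points of an $s$-set.
The set then needs at least $(s+1)/2$ translates, and the extra half pays for all lower-order losses.
For $r\ge5$, the other $r-3$ vertices of an edge determine a colour, and the colour selects one of several independent identifications of $Z$ with $\Z_N$.

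\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
From now on, $r$ and $s$ are as in Theorem~\ref{thm:main}, and $q$ is an integer that is sufficiently large in terms of $r$ and $s$.

\subsection{The parameters}
Put
\[
\sigma=\max\{s,5\},\qquad m=50\sigma,\qquad h=1300\sigma^2,\qquad k=(s+3)h,
\]
and let $N$ be a prime with $q^h\le N\le2q^h$. Define
\[
T=q^3,\qquad L=q^5,\qquad D=q^{40},\qquad M=LD=q^{45},\qquad Q=q^{120},
\]
\[
p=Q\,q^{1/s}N^{-2/s},\qquad P=M^2p,\qquad
R=\begin{cases}1&\mbox{if }r=3,\\ \lceil(qN)^{1/(s-1)}\rceil&\mbox{if }r\ge5.\end{cases}
\]
We will use the following estimates:
\begin{gather}
D^{3m}\le N\quad\mbox{and}\quad LM^m=O(N/q),\label{equ:P1}\\
D^mNp^{s-1}=O(1/q),\label{equ:P2}\\
RN^2D^{2-m}P^s=O(1/q),\label{equ:P3}\\
ND^2L^{m+1}P^{(s+1)/2}=O(1/q),\label{equ:P4}\\
D^{m+2}L^{2m+2}P=O(1/q),\label{equ:P5}\\
RP=O(1/q)\quad\mbox{and}\quad LM^m\le NP\qquad\mbox{if }r\ge5.\label{equ:P6}
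\end{gather}
To check them, note that $D^m=q^{2000\sigma}$, $L^m=q^{250\sigma}$ and $P=q^{210+1/s}N^{-2/s}$, and that $h\ge6500\sigma$ and $h/s\ge1300\sigma$.
This gives \eqref{equ:P1} at once.
If $r\ge5$, then $s=\sigma\ge5$, so in all cases $R=O(q^{1625\sigma+1})$.
The exponents of $q$ on the left sides of \eqref{equ:P2}--\eqref{equ:P5} are at most
\[
2120\sigma-h/3,\qquad 82-165\sigma,\qquad 191-945\sigma,\qquad 301-100\sigma,
\]
respectively, and each of these is less than $-1$.
For $r\ge5$, the exponent of $RP$ is at most $212-975\sigma$, and $NP\ge q^{3h/5}\ge q^{3900\sigma}\ge LM^m$.
In particular, \eqref{equ:P5} shows that $p\le P\le1$.

We say that an event holds {\it with high probability} if it fails with probability $O(1/N)$.
Lemma~\ref{lem:ET} will always be applied with $\mu=O(1/q)$ and the above value of $k$.
It then gives the bound $O(q^{-k})=O(N^{-s-3})$, so
\begin{equation}\label{equ:union}
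\mbox{with high probability, any $O(N^{s+2})$ such applications of Lemma~\ref{lem:ET} all succeed.}
\end{equation}
Lemma~\ref{lem:hom} will be applied only with $\ell\le9$ and $a\le2M$, where its numerical hypothesis holds.

\subsection{The construction}
Let $X,Y,Z,W_1,\dots,W_{r-3}$ be disjoint copies of $\Z_N$.
Fix a set $U\subseteq[M]^m$ of points of equal norm with $|U|\ge M^{m-2}/m$, and put $\theta=p/(L|U|)$. Then
\begin{equation}\label{equ:theta}
\theta LM^m\le mP.
\end{equation}
For each $x\in X$, independently, we make three random choices.
\begin{itemize}
\item[(1).] Choose a uniformly random homomorphism $\varphi_x:\Z^m\to\Z_N$. Call $x$ {\it good} if $\varphi_x$ is injective on $[M]^m$.
\item[(2).] If $x$ is not good, put $A_x=\emptyset$. If $x$ is good, take a set given by Lemma~\ref{lem:pack} for $C=\varphi_x([D]^m)$, chosen by any fixed rule, and let $A_x$ be a uniformly random translate of it. For good $x$ we have
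\begin{equation}\label{equ:A}
N/(2D)^m\le|A_x|\le N/D^m.
\end{equation}
In particular, $\Pr[a\in A_x\mid\varphi_x]\le D^{-m}$ for every $a\in\Z_N$.
\item[(3).] For each $a\in\Z_N$ and $j\in[mD^2]$, form a set $B_{x,a,j}\subseteq\Z_N$ by including each element with probability $\theta$. These choices are independent of each other and of $\varphi_x$ and $A_x$.
\end{itemize}

\begin{dfn}\label{def:F}
A {\it class} of $x$ is a pair $(a,j)\in A_x\times[mD^2]$.
A vertex $y\in Y$ {\it lies in} this class if $y=a+\varphi_x(u)$ for some $u\in[D]^m$ with $\|u\|^2=j$. In that case we put
\[
F_x(y)=\big\{b+\lambda y+\varphi_x(\omega):\ b\in B_{x,a,j},\ \lambda\in[L],\ \omega\in U\big\}\subseteq\Z_N.
\]
If $y$ lies in no class of $x$, we put $F_x(y)=\emptyset$.
\end{dfn}

By the choice of $A_x$, each $y$ lies in at most one class of $x$, and the vector $u$ is unique.
Define
\[
\Xi=[L]\times[2M]^m,\qquad \Phi_{x,a}(\lambda,v)=\lambda a+\varphi_x(v),\qquad C_{x,a}=\Phi_{x,a}(\Xi).
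\]
In the notation of Definition~\ref{def:F}, we have
\begin{equation}\label{equ:cyl}
\lambda y+\varphi_x(\omega)=\Phi_{x,a}(\lambda,\ \omega+\lambda u)\quad\mbox{and}\quad(\lambda,\ \omega+\lambda u)\in\Xi,
\end{equation}
because $LD=M$. The points $(\lambda,\omega+\lambda u)$ form the cylinder of Subsection~\ref{subsec:sketch}. It follows that
\begin{equation}\label{equ:cont}
F_x(y)\subseteq B_{x,a,j}+C_{x,a}\quad\mbox{for every $y$ in the class $(a,j)$ of $x$.}
\end{equation}

Next, independently of the above and of each other, choose uniformly random functions
\[
f:X\times Y\to[Q],\qquad g:Y\times Z\to[T],\qquad \chi:\Z_N\times\Z_N\to\Z_R,
\]
and uniformly random bijections $\psi_\beta:Z\to\Z_N$ for $\beta\in\Z_R$.

\begin{dfn}\label{def:H}
A tuple $(x,y,z,\beta)\in X\times Y\times Z\times\Z_R$ is {\it admissible} if
\[
\psi_\beta(z)\in F_x(y)\quad\mbox{and}\quad f(x,y)=g(y,z).
\]
The $r$-partite hypergraph $\mathcal H$ has parts $X,Y,Z,W_1,\dots,W_{r-3}$.
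A tuple $(x,y,z,w_1,\dots,w_{r-3})$ is an edge of $\mathcal H$ if there is exactly one $\beta$ for which $(x,y,z,\beta)$ is admissible, and this $\beta$ equals
\begin{equation}\label{equ:colour}
\chi(w_1,w_2)+\chi(w_3,w_4)+\dots+\chi(w_{r-4},w_{r-3}).
\end{equation}
\end{dfn}

For $r=3$ the sum is empty and $\beta=0$, so the edges are just the admissible triples.

\subsection{Reduction to four lemmas}
The first lemma counts the edges. The other three control the common links of $s$-sets in $X$, $Y$ and $Z$.

\begin{lem}\label{lem:edges}
We have $\E\,e(\mathcal H)=\Omega(N^{r-2/s}q^{1/s})$.
\end{lem}

\begin{lem}\label{lem:X}
With high probability the following holds for every $s$-set $S\subseteq X$.
There are at most $s^2k^3+1$ vertices $y\in Y$ for which some pair $(z,\beta)$ makes $(x,y,z,\beta)$ admissible for all $x\in S$.
\end{lem}

\begin{lem}\label{lem:Y}
With high probability the following holds for every $s$-set $S\subseteq Y$.
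There are fewer than $k$ vertices $x\in X$ with $\bigcap_{y\in S}F_x(y)\ne\emptyset$.
\end{lem}

\begin{lem}\label{lem:Z}
With high probability the following holds for every $s$-set $S\subseteq Z$.
Suppose that $x_1,\dots,x_t$ are distinct, that $y_1,\dots,y_t$ are distinct, and that $(x_i,y_i,z,\beta_i)$ is admissible for all $i\in[t]$ and $z\in S$. Then $t<2k^2$.
\end{lem}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Let $t_0=s^2k^3+2$, which depends only on $s$.
We claim that $\mathcal H$ is $K^{(r)}_{s,t_0}$-free with high probability.

Suppose that $S,E_1,\dots,E_{t_0}$ form a copy of $K^{(r)}_{s,t_0}$ in $\mathcal H$.
The set $E_1$ misses exactly one part, and $S$ lies in that part.
Each $E_i$ therefore has one vertex in each of the other parts.
If $S$ lies in $X$, $Y$ or $Z$, then $E_i$ determines the value of \eqref{equ:colour}.
As the sets $E_i$ are disjoint, Lemmas~\ref{lem:X}, \ref{lem:Y} and \ref{lem:Z} exclude these three cases with high probability.

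It remains to consider $r\ge5$ and $S\subseteq W_j$. We treat odd $j$, as even $j$ is symmetric.
The vertices of $E_i$ in $X$, $Y$ and $Z$ determine a unique admissible $\beta$.
So \eqref{equ:colour} takes the same value on all edges $E_i\cup\{w\}$ with $w\in S$.
Hence $\chi(\cdot,w')$ is constant on $S$, where $w'$ is the vertex of $E_i$ in $W_{j+1}$.
For fixed $S$, these events are independent for different $w'$, and their probabilities have sum $NR^{1-s}\le1/q$.
By \eqref{equ:union}, with high probability every $S$ has fewer than $k$ such vertices $w'$. This proves the claim.

Since $e(\mathcal H)\le N^r$, the outcomes that contain $K^{(r)}_{s,t_0}$ contribute only $O(N^{r-1})$ to $\E\,e(\mathcal H)$.
By Lemma~\ref{lem:edges}, some outcome is $K^{(r)}_{s,t_0}$-free and has $\Omega(N^{r-2/s}q^{1/s})$ edges.
Given a large integer $n$, let $q$ be the largest integer with $2rq^h\le n$.
Then $\mathcal H$ has $rN\le n$ vertices, and $N=\Theta(n)$. For every $t\ge t_0$ we obtain
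\[
\ex(n,K^{(r)}_{s,t})=\Omega\left(n^{r-\frac2s+\frac1{sh}}\right).
\]
Finally, $\sigma\le5s/3$ gives $sh=1300s\sigma^2\le4000s^3$.
\end{proof}

\section{Proof of lemmas}\label{sec:lemmas}

\subsection{Counting the edges}

\begin{proof}[\bf Proof of Lemma~\ref{lem:edges}]
Fix $(x,y,z,w_1,\dots,w_{r-3})$ with $y\ne0$. Condition on $\chi$, and let $\beta$ be the value of \eqref{equ:colour}.

For each non-zero $v\in[-M,M]^m$, the element $\varphi_x(v)$ is uniform.
So by \eqref{equ:P1}, with probability $1-O(1/q)$ the vertex $x$ is good and $\lambda y\notin\varphi_x([-M,M]^m)$ for all $\lambda\in[L]$.
For such $\varphi_x$, the $L|U|$ elements $\lambda y+\varphi_x(\omega)$ with $\lambda\in[L]$ and $\omega\in U$ are distinct.
Moreover, by \eqref{equ:A}, the vertex $y$ then lies in a class of $x$ with probability $|A_x|D^m/N\ge2^{-m}$.
Given all this, any fixed element of $\Z_N$ belongs to $F_x(y)$ with probability $1-(1-\theta)^{L|U|}\ge p/2$. Hence
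\[
\Pr[\psi_\beta(z)\in F_x(y)]\ge2^{-m-2}p.
\]

Now let $r\ge5$ and $\beta'\ne\beta$.
The elements $\psi_\beta(z)$ and $\psi_{\beta'}(z)$ are independent and uniform.
If $y$ lies in the class $(a,j)$, then $|F_x(y)|\le L|U||B_{x,a,j}|$, and $|B_{x,a,j}|$ is binomial with mean $N\theta$. Therefore, by \eqref{equ:P6},
\[
\Pr[\psi_\beta(z),\psi_{\beta'}(z)\in F_x(y)]=\frac{\E|F_x(y)|^2}{N^2}
\le\frac{L^2|U|^2(N^2\theta^2+N\theta)}{N^2}=p^2+\frac{pL|U|}{N}\le2pP.
\]
The sum of these probabilities over $\beta'$ is at most $2pRP=O(p/q)$.

So for every $r$, with probability $\Omega(p)$ the element $\beta$ is the only one with $\psi_\beta(z)\in F_x(y)$.
Independently, $f(x,y)=g(y,z)$ holds with probability $1/Q$.
Thus our tuple is an edge with probability $\Omega(p/Q)=\Omega(q^{1/s}N^{-2/s})$, and the lemma follows.
\end{proof}

\subsection{Common links of sets in $X$}
Here we use feature (I). The events for different vertices $y$ are dependent when these vertices share a class, so we first show that classes of different vertices have small intersections.

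\begin{lem}\label{lem:inter}
With high probability, for all distinct $x,x'\in X$, any class of $x$ and any class of $x'$ have at most $(2D+1)^8$ vertices $y$ in common.
\end{lem}
\begin{proof}
Let $I=\{v\in[-D,D]^m:\varphi_x(v)\in\varphi_{x'}([-D,D]^m)\}$.
Condition on $\varphi_{x'}$.
By Lemma~\ref{lem:hom} and \eqref{equ:P1}, the probability that $I$ contains nine linearly independent vectors is $O((D^{2m}/N)^9)=O(N^{-3})$.
So with high probability, for every pair $x,x'$ the set $I$ spans a space of dimension at most $8$.
The projection onto some eight coordinates is then injective on $I$, which gives $|I|\le(2D+1)^8$.
If $y$ and $y'$ lie in the same class of $x$ and in the same class of $x'$, then $y'-y\in\varphi_x(I)$. The lemma follows.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem:X}]
Condition on all $\varphi_x$ and $A_x$, and assume the conclusion of Lemma~\ref{lem:inter}.
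The classes are now fixed, and each $x$ has at most $N$ non-empty ones.
The sets $B_{x,a,j}$ and the function $f$ are still random.

Fix $S=\{x_1,\dots,x_s\}$. Let $Y_S$ be the set of non-zero $y\in Y$ such that
\begin{equation}\label{equ:YS}
\bigcap_{i\in[s]}F_{x_i}(y)\ne\emptyset\quad\mbox{and}\quad f(x_1,y)=\dots=f(x_s,y)\le T.
\end{equation}
Every non-zero $y$ counted in the lemma belongs to $Y_S$, so it suffices to prove $|Y_S|\le s^2k^3$.
We need only consider vertices $y$ that lie in a class of each $x_i$.
The second condition in \eqref{equ:YS} has probability $TQ^{-s}$, independently of the first and independently for different $y$.
We apply Lemma~\ref{lem:ET} in three ways.

\medskip
\noindent{\bf (a)} {\it There are no $k$ vertices of $Y_S$ that lie in pairwise different classes of $x_i$ for every $i\in[s]$.}

For $y\ne0$, the group $\Z_N$ is covered by at most $2N/L$ progressions $\{c+y,\dots,c+Ly\}$.
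Let $y$ lie in the class $(a,j)$ of $x_i$.
Then $F_{x_i}(y)$ meets such a progression only if $B_{x_i,a,j}$ meets the set
$\{c+\lambda y-\varphi_{x_i}(\omega):|\lambda|<L,\ \omega\in U\}$.
This has probability at most $2L|U|\theta=2p$, independently for different $i$. Hence
\[
\sum_{y\ne0}\Pr[y\in Y_S]\le N\cdot\frac{2N}{L}\cdot(2p)^s\cdot TQ^{-s}=O(qT/L)=O(1/q).
\]
For $k$ vertices as in (a), the events $y\in Y_S$ depend on disjoint collections of random choices. So Lemma~\ref{lem:ET} applies.

\medskip
\noindent{\bf (b)} {\it For any $i$ and any class of $x_i$, there are no $k$ vertices of $Y_S$ in this class that lie in pairwise different classes of $x_{i'}$ for every $i'\ne i$.}

Here we use only the events $\bigcap_{i'\ne i}F_{x_{i'}}(y)\ne\emptyset$, which are independent for $k$ vertices as in (b).
A fixed element of $\Z_N$ lies in $F_{x_{i'}}(y)$ with probability at most $p$, and the class has at most $D^m$ vertices.
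So the probabilities of these events have sum at most $D^mNp^{s-1}$, which is $O(1/q)$ by \eqref{equ:P2}.

\medskip
\noindent{\bf (c)} {\it For any $i\ne i'$, any class of $x_i$ and any class of $x_{i'}$, fewer than $k$ vertices of $Y_S$ lie in both.}

Here we use only the second condition in \eqref{equ:YS}.
By Lemma~\ref{lem:inter}, the probabilities have sum $O(D^8TQ^{-s})=O(q^{-37})$.

\medskip
There are $O(N^{s+2})$ choices of $S$ and of the classes.
By \eqref{equ:union}, with high probability (a), (b) and (c) hold for all of them.

Fix a class of $x_i$, and choose a maximal set of vertices of $Y_S$ in it that lie in pairwise different classes of $x_{i'}$ for every $i'\ne i$.
By (b), this set has fewer than $k$ elements.
Every vertex of $Y_S$ in our class shares a class of some $x_{i'}$, $i'\ne i$, with one of these elements.
So by (c), our class contains at most $sk^2$ vertices of $Y_S$.
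The same argument with (a) in place of (b) shows that $Y_S$ is covered by at most $sk$ classes of the vertices of $S$.
Hence $|Y_S|\le s^2k^3$.
\end{proof}

\subsection{Common links of sets in $Y$}

\begin{proof}[\bf Proof of Lemma~\ref{lem:Y}]
Fix an $s$-set $S\subseteq Y$.
The events $\bigcap_{y\in S}F_x(y)\ne\emptyset$ are independent for different $x$.
By \eqref{equ:union}, it is enough to show that each has probability $O(1/(qN))$.

Fix $x$, and condition on $\varphi_x$ and $A_x$.
We may assume that $x$ is good and that every vertex of $S$ lies in a class of $x$. Let $\ell$ be the number of classes that meet $S$.
By Lemma~\ref{lem:pack}, the group $\Z_N$ is covered by at most $N/M^m$ translates of $\varphi_x([-M,M]^m)$.
Such a translate meets $B_{x,a,j}+C_{x,a}$ only if $B_{x,a,j}$ meets a fixed set of size $O(LM^m)$.
By \eqref{equ:theta} this has probability $O(P)$, independently for different classes.
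So \eqref{equ:cont} gives
\begin{equation}\label{equ:Yl}
\Pr\Big[\bigcap_{y\in S}F_x(y)\ne\emptyset\ \Big|\ \varphi_x,A_x\Big]=O(NM^{-m}P^\ell).
\end{equation}
We now average over $\varphi_x$ and $A_x$, separating three cases.

\medskip
\noindent{\bf Case 1.} {\it The vertices of $S$ lie in different classes.}
Then $\ell=s$, and the contribution is $O(NM^{-m}P^s)$. This is $O(1/(qN))$ by \eqref{equ:P3}.

\medskip
\noindent{\bf Case 2.} {\it Some class contains two vertices of $S$, but no class contains three.}
Then a non-zero difference of two elements of $S$ lies in $\varphi_x([-D,D]^m)$, which has probability $O(D^m/N)$.
Since $s$ is odd, we have $\ell\ge(s+1)/2$.
By \eqref{equ:Yl} and \eqref{equ:P4}, the contribution is
\[
O\big(D^mM^{-m}P^{(s+1)/2}\big)=O\big(P^{(s+1)/2}\big)=O(1/(qN)).
\]

\medskip
\noindent{\bf Case 3.} {\it Some class contains three vertices $y_1,y_2,y_3$ of $S$.}
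By \eqref{equ:sphere}, there are linearly independent $v,v'\in[-D,D]^m$ with $\varphi_x(v)=y_2-y_1$ and $\varphi_x(v')=y_3-y_1$.
By Lemma~\ref{lem:hom} and \eqref{equ:P1}, this has probability $O(D^{2m}/N^2)=O(N^{-4/3})=O(1/(qN))$.
\end{proof}

\subsection{Common links of sets in $Z$}
For these sets, roots of both kinds occur. The next definition identifies the roots that lie in $Y$.

\begin{dfn}
A vertex $y\in Y$ is {\it aligned} with a set $S'\subseteq\Z_N$ if $c-c'=\lambda y$ for some distinct $c,c'\in S'$ and some $\lambda\in[L]$.
\end{dfn}

Since $N>L$ is prime, at most $s^2L$ vertices are aligned with a given $s$-set.
The following lemma deals with all other vertices $y$, and it is where the cylinders are needed.

\begin{lem}\label{lem:nonaligned}
With high probability the following holds for every $s$-set $S'\subseteq\Z_N$.
There are fewer than $k$ vertices $x\in X$ such that $S'\subseteq F_x(y)$ for some $y$ that is not aligned with $S'$.
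\end{lem}
\begin{proof}
Fix $S'=\{c_1,\dots,c_s\}$. The events in question are independent for different $x$, so again it is enough to show that each has probability $O(1/(qN))$.

Fix $x$, and suppose that $S'\subseteq F_x(y)$, where $y=a+\varphi_x(u)$ lies in the class $(a,j)$ and is not aligned with $S'$.
By \eqref{equ:cyl}, we can write
\[
c_i=b_i+\lambda_iy+\varphi_x(\omega_i)=b_i+\Phi_{x,a}(\xi_i),\qquad \xi_i=(\lambda_i,\ \omega_i+\lambda_iu)\in\Xi,
\]
with $b_i\in B_{x,a,j}$, $\lambda_i\in[L]$ and $\omega_i\in U$. In particular, every $b_i$ lies in $S'-C_{x,a}$.

Suppose that $b_i=b_{i'}$ for some $i\ne i'$. Then $\Phi_{x,a}(\xi_i-\xi_{i'})=c_i-c_{i'}\ne0$.
Also $\omega_i\ne\omega_{i'}$, since otherwise $c_i-c_{i'}=(\lambda_i-\lambda_{i'})y$ and $y$ would be aligned with $S'$.

Suppose that three of the $b_i$ coincide, say $b_1=b_2=b_3$.
Then $\omega_1,\omega_2,\omega_3$ are distinct, so $\omega_2-\omega_1$ and $\omega_3-\omega_1$ are linearly independent by \eqref{equ:sphere}.
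These two vectors are the images of $\xi_2-\xi_1$ and $\xi_3-\xi_1$ under the linear map $(\lambda,v)\mapsto v-\lambda u$.
Hence $\xi_2-\xi_1$ and $\xi_3-\xi_1$ are linearly independent as well.

If no three of the $b_i$ coincide, then at least $(s+1)/2$ of them are distinct, because $s$ is odd.
So in all cases the following statement holds for some class $(a,j)$ of $x$ and some
\[
(\rho,\ell)\in\big\{(0,s),\ (1,(s+1)/2),\ (2,1)\big\}.
\]
\begin{itemize}
\item[($*$)] There are $\rho$ linearly independent vectors in $\Xi-\Xi$ that $\Phi_{x,a}$ maps into $S'-S'$, and $B_{x,a,j}$ contains at least $\ell$ elements of $S'-C_{x,a}$.
\end{itemize}
This statement no longer involves $y$, and we bound its probability by summing over $(a,j)$.

Write the sum over $a\in\Z_N$ as $N$ times the average over an independent uniform $a$.
Then $\Phi_{x,a}$ is a uniformly random homomorphism from $\Z^{m+1}$ to $\Z_N$.
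By Lemma~\ref{lem:hom}, the first part of ($*$) has probability $O((|\Xi|/N)^\rho)$.
Given $a$ and $\varphi_x$, the event $a\in A_x$ has probability at most $D^{-m}$.
Independently of that event, the second part of ($*$) has probability at most $(s|\Xi|\theta)^\ell$, which is $O(P^\ell)$ by \eqref{equ:theta}.
There are $mD^2$ choices of $j$, and $|\Xi|=O(L^{m+1}D^m)$.
So the probability that we want is
\begin{align*}
&O(ND^{2-m})\cdot\left(P^s+\frac{|\Xi|}{N}P^{(s+1)/2}+\frac{|\Xi|^2}{N^2}P\right)\\
&\qquad=\frac1N\cdot O\left(N^2D^{2-m}P^s+ND^2L^{m+1}P^{(s+1)/2}+D^{m+2}L^{2m+2}P\right).
\end{align*}
By \eqref{equ:P3}, \eqref{equ:P4} and \eqref{equ:P5}, this is $O(1/(qN))$.
\end{proof}

Lemma~\ref{lem:nonaligned} will be used for one value of $\beta$ at a time. For $r\ge5$ we must also bound the number of values that occur.

\begin{lem}\label{lem:colours}
Let $r\ge5$. With high probability the following holds for every $s$-set $S\subseteq Z$.
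There are no $k$ pairs $(x,\beta)$, with all $x$ distinct and all $\beta$ distinct, such that each satisfies $\psi_\beta(S)\subseteq F_x(y)$ for some $y$.
\end{lem}
\begin{proof}
Fix $S$. The event for $(x,\beta)$ depends only on $\psi_\beta$ and the choices made for $x$.
So the events for $k$ pairs as in the statement are independent.

Fix $(x,\beta)$, and condition on $\varphi_x$ and $A_x$. By \eqref{equ:A}, the vertex $x$ has $O(ND^{2-m})$ classes.
The set $\psi_\beta(S)$ is a uniformly random $s$-set, and $|B_{x,a,j}|$ is binomial with mean $N\theta$.
So for each class $(a,j)$,
\[
\Pr\big[\psi_\beta(S)\subseteq B_{x,a,j}+C_{x,a}\big]\le\E\left[\left(\frac{|B_{x,a,j}||\Xi|}{N}\right)^s\right]
=O\left(\Big(\theta|\Xi|+\frac{|\Xi|}{N}\Big)^s\right)=O(P^s),
\]
where the last step uses \eqref{equ:theta} and \eqref{equ:P6}.
By \eqref{equ:cont}, the probabilities of the events for all $RN$ pairs $(x,\beta)$ have sum $O(RN^2D^{2-m}P^s)$.
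This is $O(1/q)$ by \eqref{equ:P3}, and \eqref{equ:union} completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem:Z}]
Condition on the bijections $\psi_\beta$, and fix $S$ and $\beta$.
For each of the at most $s^2L$ vertices $y$ aligned with $\psi_\beta(S)$, consider the event that $g(y,\cdot)$ is constant on $S$.
These events are independent, and their probabilities have sum at most $s^2LT^{1-s}=O(1/q)$.
By \eqref{equ:union}, with high probability fewer than $k$ of them occur for each pair $(S,\beta)$.
Assume this, together with the conclusions of Lemma~\ref{lem:nonaligned} and, if $r\ge5$, of Lemma~\ref{lem:colours}.

Let $S$ and $(x_i,y_i,\beta_i)$, $i\in[t]$, be as in Lemma~\ref{lem:Z}.
Then $\psi_{\beta_i}(S)\subseteq F_{x_i}(y_i)$, and $g(y_i,\cdot)$ takes the constant value $f(x_i,y_i)$ on $S$.
Fix $\beta$ and consider the indices $i$ with $\beta_i=\beta$.
Since the $y_i$ are distinct, $y_i$ is aligned with $\psi_\beta(S)$ for fewer than $k$ of these indices.
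Since the $x_i$ are distinct, Lemma~\ref{lem:nonaligned} shows that fewer than $k$ indices remain.
So each value occurs fewer than $2k$ times among $\beta_1,\dots,\beta_t$.
There is only one value if $r=3$, and by Lemma~\ref{lem:colours} there are fewer than $k$ values if $r\ge5$.
Hence $t<2k^2$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}
Theorem~\ref{thm:main} and \eqref{equ:MY} show that neither $r-2/s$ nor $r-1/(s-1)$ is the right exponent when $r$ and $s$ are odd and $t$ is large, except possibly when $s=3$ and $r\ge5$.
The exact exponent is not determined here.
Our gain has order $s^{-3}$, and it would be interesting to know whether it can be raised to order $1/s$.

Two kinds of cases lie outside our argument.
If $s$ is even, an $s$-set in $Z$ may consist of $s/2$ pairs with the same difference, each pair lying in one translate of $C_{x,a}$.
The factor $P^{(s+1)/2}$ in \eqref{equ:P4} then becomes $P^{s/2}$, and the estimate fails.
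We do not know whether Conjecture~\ref{conj:MV} holds for $s=4$.
If $s=3$ and $r\ge5$, we need $R\ge N^{1/2}$ colours, and then \eqref{equ:P1} and \eqref{equ:P3} are incompatible.
So it remains possible that $\ex(n,K^{(5)}_{3,t})=O(n^{13/3})$.
If so, the ratio $\ex(n,K^{(r)}_{3,t})/n^r$ would differ by a power of $n$ between $r=3$ and $r=5$ for large $t$, although these uniformities have the same parity.

\end{document}
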